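\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dem}{\mathbf{d}}
\newcommand{\eb}{\epsilon_b}
\newcommand{\en}{\epsilon_n}
\newcommand{\ef}{\epsilon_f}
\newcommand{\es}{\epsilon_s}
\newcommand{\cmin}{c_{\min}}

\title{Dynamic Combinatorial Assignment: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the online combinatorial assignment mechanism (OCAM) of
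\citet{NTV23}. Their main theorem says that the OCAM is (i) group-strategyproof
up to one object, (ii) envy-free up to one object outside an initial sample, and
(iii) likely to keep every market close to clearing after the first periods,
provided that capacities are large and the arrival order is random. We give a
short, self-contained proof. The original argument for (iii) combines three
concentration inequalities with a union bound over the equilibria of all
possible samples. We replace it with one elementary moment bound and Markov's
inequality. The mechanism is unchanged, and the capacity requirement improves:
it grows like $\log n$ in the number of agents instead of $\sqrt n\log n$.
\end{abstract}

\section{Introduction}

A designer who assigns daycare places or resettles refugee families must hand
out bundles of indivisible objects, without money, to agents who arrive over
time. If all agents were present at once, she could give them nearly equal
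budgets of tokens and look for prices that nearly clear the market
\citep{budish}. \citet{NTV23}, henceforth NTV, showed how to do this online.
Their \emph{online combinatorial assignment mechanism} (OCAM) serves a small
sample of early agents by serial dictatorship. It then computes prices and
random budgets that clear the sample's market in expectation, and uses them for
everyone else. NTV's main theorem is that the OCAM is approximately fair and
strategyproof, and that with high probability its outcome is a \emph{dynamic
approximate competitive equilibrium from equal incomes} (DACEEI).

The hard part of the theorem is market-clearing, where there are two obstacles.
The first is that prices are fitted to the sample, so demand in the sample is
not an unbiased estimate of later demand. The second is that markets must nearly
clear throughout the arrival sequence, while both the order and the budgets are
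random. NTV pass from the sample's expected demand to the population's expected
demand, then to the population's realized demand, and then to the realized
demand of the first $k$ agents. The three passages use the
Hoeffding--Bernstein, Chernoff and Hoeffding--Serfling inequalities,
respectively. The first also needs a count of the equilibria that a sample can
produce.

This paper makes the comparison in one passage, using two observations.
\begin{enumerate}
\item The sample is a uniformly random subset of the first $k$ agents. We can
therefore compare it with those agents directly and leave the population out.
\item In a suitable exponential moment, each type $\theta$ contributes a factor
$W_\theta^{y(\theta)}$. Here $y(\theta)$ is the probability that the type buys a
given good, and $W_\theta$ depends only on how often the type has arrived. Since
$W^y\le 1+W$ for $y\in[0,1]$, the equilibrium drops out of the calculation.
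\end{enumerate}
What is left is the generating function of a binomial distribution. The
resulting bound (Lemma~\ref{lem:moment}) covers both sources of randomness, and
it controls both excess demand and excess supply.

Theorem~\ref{thm:main} is NTV's main theorem (their Theorem~2), together with an
explicit failure probability that gives the same conclusion for smaller
capacities. We prove all of it, including the existence of the equilibrium that
the mechanism computes. The only non-elementary result we use is Brouwer's fixed
point theorem.

\subsection{Related literature}

We draw on three lines of work. The first concerns static pseudomarkets
\citep{varian,HZ,budish}. NTV obtain their sample equilibrium from auxiliary
cardinal utilities and an existence theorem for pseudoequilibria. Later,
\citet[Theorem~1]{NTV25} showed that markets can be cleared in expectation under
any continuous budget distributions. Our Theorem~\ref{thm:eceei} is the uniform
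case of that result followed by a rounding step. The idea is theirs, and we
include a proof for completeness. Likewise, the envy argument is essentially
that of \citet[Theorem~3]{budish}, and the incentive argument is NTV's. Our
contribution is the proof of dynamic market-clearing, for which the only earlier
proof we know is NTV's.

Second, learning prices from early arrivals is a standard method in online
linear programming \citep{DH,AWY,MR}. These analyses, which NTV's resembles,
take a union bound over the allocation rules that might be learned. Recently,
\citet{TW} used pseudo-dimension to learn static prices in a model with cardinal
values. Our proof needs no information about the family of rules. The
Bernstein-type bounds for sampling without replacement in \citet{BM} and
\citet{GM} suggest another way to remove the $\sqrt n$ term, but we do not use
them.

Finally, Lemma~\ref{lem:moment} is assembled from classical devices. The method
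of exponential moments is that of \citet{chernoff}. Conditioning on the
unordered union of a training sample and a test sample goes back to \citet{VC},
and \citet[Chapter~3]{catoni} combines it with exponential moments. The
inequality $W^y\le1+W$ is a product form of the union bound over sets of cells
behind the Bretagnolle--Huber--Carol inequality \citep[see][]{VW}. Replacing a
random set of fixed size by independent coin flips is routine for random graphs
\citep[Chapter~1]{JLR}.

\section{Model}

We use NTV's model. There are $n$ agents and $m$ goods. Good $j$ has capacity
$c^j$, and we write $\mathbf c=(c^1,\dots,c^m)$ and $\cmin=\min_j c^j$. A
\emph{bundle} is a vector $\x\in\{0,1\}^m$, and $(\x-\e^j)^+$ is what remains of
$\x$ after good $j$ is taken out.

Agent $i$ has a set $\Psi_i$ of feasible bundles, which contains $\mathbf 0$,
and a strict ranking $\succ_i$ of $\Psi_i$ in which $\mathbf 0$ comes last.
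Infeasible bundles are worse than all feasible ones, and $\succeq_i$ is the weak
relation. The ranking is the agent's \emph{type} $\theta_i$. Types belong to a
finite set $\Theta$ of size $\tau$. Given prices $\p\in\mathbb R^m_+$ and a
budget $b\ge0$, the \emph{demand} $\dem_\theta(\p,b)$ is the best feasible
bundle for type $\theta$ among those that cost at most $b$.

Agents arrive in an order $\pi$ and are numbered accordingly; agents who arrive
in a batch are processed in this order. The goods, capacities, agents, types and
order make up an \emph{economy}. An \emph{online mechanism} asks each arriving
agent for her type and assigns her a bundle $\x_i$, possibly at random, without
using later reports. Logarithms are natural.

\section{DACEEI}

NTV's solution concept asks that, after an initial stretch, agents optimize at
common prices and goods be consumed in step with arrivals.

\begin{definition}\label{def:daceei}
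Bundles $(\x_i)$, budgets $(b_i)$ and prices $\p$ form an
\emph{$(\eb,\en,\ef)$-DACEEI} if, for every integer $k\in[\en n,n]$ and every
good $j$,
\begin{enumerate}[label=(\roman*)]
\item\label{d1} $\x_k=\dem_{\theta_k}(\p,b_k)$;
\item\label{d2} $1-\eb\le b_k\le1$;
\item\label{d3} $\sum_{i\le k}x_i^j\le(1+\ef)\,kc^j/n$;
\item\label{d4} $\sum_{i\le k}x_i^j\ge(1-\ef)\,kc^j/n$ whenever $p^j>0$.
\end{enumerate}
\end{definition}

\subsection{Properties of DACEEI}

An allocation is \emph{envy-free up to one object} for a set of agents if, for
all $i,i'$ in the set, either $\x_i\succeq_i\x_{i'}$ or
$\x_i\succeq_i(\x_{i'}-\e^j)^+$ for some good $j$. Both fairness and incentives
will come from the following consequence of conditions \ref{d1} and~\ref{d2}.

\begin{proposition}\label{prop:one}
Let $\eb<1/m$ and $b\ge1-\eb$. For every bundle $\x$ with $\p\cdot\x\le1$ there
is a good $j$ such that $\dem_{\theta_i}(\p,b)\succeq_i(\x-\e^j)^+$ for every
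agent $i$.
\end{proposition}

\begin{proof}
If $\x=\mathbf0$, any $j$ will do. Otherwise let $j$ be the most expensive good
in $\x$. It accounts for at least a fraction $1/m$ of the cost, so
$(\x-\e^j)^+$ costs at most $1-1/m<b$. An agent weakly prefers her demand to
every bundle she can afford.
\end{proof}

\section{Implementation of DACEEI}

Section~\ref{sec:eceei} describes the static equilibrium that is computed for
the sample. Section~\ref{sec:ocam} recalls the mechanism, and
Section~\ref{sec:prop} states the main theorem. The proofs are in the Appendix.

\subsection{ECEEI}\label{sec:eceei}

\begin{definition}
Consider a set $S$ of agents and real capacities
$\bar{\mathbf c}\in\mathbb R^m_+$. An \emph{$\epsilon$-expected competitive
equilibrium from equal incomes} ($\epsilon$-ECEEI) consists of prices $\p$ and,
for each type $\theta$ present in $S$, a discrete random budget
$\mathcal B_\theta$ with values in $[1-\epsilon,1]$, such that for every good
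$j$,
\[
\sum_{i\in S}\E\bigl[d^j_{\theta_i}(\p,\mathcal B_{\theta_i})\bigr]\le\bar c^j,
\qquad\text{with equality if }p^j>0 .
\]
\end{definition}

We index budgets by type because the mechanism requires agents of the same type
to have the same budget distribution, as they do in NTV's construction.

\begin{theorem}[\citealp{NTV23,NTV25}]\label{thm:eceei}
An $\epsilon$-ECEEI exists for all $S$, $\bar{\mathbf c}$ and $0<\epsilon<1$.
\end{theorem}

\subsection{The online combinatorial assignment mechanism (OCAM)}\label{sec:ocam}

Set $\es=\en\ef/4$ and $s=\es n$. As in NTV, $s$ is taken to be an integer
between $1$ and $n$. The first $s$ agents are the \emph{sample}. The OCAM has
two phases.
\begin{enumerate}
\item Each sample agent in turn receives her best bundle among those that keep
total consumption within $\es\mathbf c$, and an arbitrary budget in $[1-\eb,1]$.
The mechanism then selects an $\eb$-ECEEI $(\p,(\mathcal B_\theta))$ for the
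sample with capacities $\es\mathbf c$.
\item Each agent $i>s$ receives $\x_i=\dem_{\theta_i}(\p,b_i)$. If her type
occurred in the sample, $b_i$ is an independent draw from
$\mathcal B_{\theta_i}$. If not, $b_i$ is an arbitrary number in $[1-\eb,1]$.
\end{enumerate}
The selected ECEEI may be any function of the sample's reports. In particular,
our results apply to the equilibrium that NTV construct.

\subsection{Properties of the OCAM}\label{sec:prop}

Incentives are evaluated in a fixed economy, and hence for a fixed arrival
order.

\begin{definition}\label{def:gsp}
Fix a group $G$, a joint misreport by $G$, and the reports of all other agents.
Let $R_i$ and $R_i'$ be the sets of bundles that $i$ receives with positive
probability when $G$ is truthful and when $G$ misreports, respectively. A
mechanism is \emph{group-strategyproof up to one object} if in every such
situation at least one of the following holds.
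\begin{enumerate}[label=(\roman*)]
\item\label{g1} Some $i\in G$ has $\x\succeq_i\x'$ for all $\x\in R_i$ and
$\x'\in R_i'$.
\item\label{g2} For all $i\in G$, $\x\in R_i$ and $\x'\in R_i'$, there is a good
$j$ with $\x\succeq_i(\x'-\e^j)^+$.
\end{enumerate}
\end{definition}

For market-clearing, NTV make two assumptions.

\begin{assumption}\label{ass:order}
The arrival order $\pi$ is uniformly random.
\end{assumption}

\begin{assumption}\label{ass:size}
$\displaystyle
\cmin\ge\frac{70\,(\tau\log s+\log m+\sqrt n\log n)}{\es\ef^2}$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\en>0$, $0<\ef<4$ and $0<\eb<1/m$. In every economy, the OCAM is
\begin{enumerate}[label=(\alph*)]
\item\label{ta} group-strategyproof up to one object;
\item\label{tb} envy-free up to one object for the $(1-\es)n$ agents outside the
sample.
\end{enumerate}
Under Assumption~\ref{ass:order}, the probability that its output is not an
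$(\eb,\en,\ef)$-DACEEI is at most
\begin{equation}\label{eq:fail}
2^{\tau+1}\,m\,n^2\exp\bigl(-\es\ef^2\,\cmin/24\bigr).
\end{equation}
Under Assumptions~\ref{ass:order} and~\ref{ass:size}, its output is an
$(\eb,\en,\ef)$-DACEEI with probability at least $1-1/n$.
\end{theorem}

By \eqref{eq:fail}, the last conclusion also holds if Assumption~\ref{ass:size}
is replaced with
\begin{equation}\label{eq:size}
\cmin\ge\frac{24\,(\tau\log2+\log m+4\log n)}{\es\ef^2}.
\end{equation}
Thus the $\sqrt n$ term, which NTV use to control the whole arrival sequence, is
unnecessary. So is the factor $\log s$ on the number of types.

The condition $\ef<4$ says exactly that $s<\en n$, that is, the sample ends
before Definition~\ref{def:daceei} starts to apply. NTV leave it implicit, and
the market-clearing claim is false without it.\footnote{Suppose that $\ef\ge4$,
so that conditions \ref{d1} and \ref{d2} apply to agent $s$. Let $n$ and $s$ be
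large multiples of $4$, and take two goods of capacity $3n/4$. All bundles are
feasible and everyone ranks the pair first. Then agent $s$ receives nothing. If
this is her demand, both prices exceed $1-\eb>1/2$, so nobody can afford the
pair. The sample then demands at most $s$ objects, whereas an ECEEI with
positive prices requires $3s/2$.}

\section{Conclusion}

The guarantees of the OCAM follow from one fixed point and one moment bound. The
proof of market-clearing uses only that the allocation rule clears the sample in
expectation and treats later agents independently according to their types. It
therefore applies to any rule with these two features. The cost of ignoring the
structure of demand is the term $\tau$ in \eqref{eq:size}. It would be useful to
know for which equilibrium selections this term can be replaced by a polynomial
in the number of goods.

\newpage
\appendix
\begin{center}
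{\bf\Large APPENDIX}
\end{center}

\section{Proof of Theorem~\ref{thm:eceei}: Existence of ECEEI}

Brouwer's theorem states that a continuous map from a nonempty compact convex
subset of $\mathbb R^m$ to itself has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:eceei}]
Let $U$ be uniform on $[1-\epsilon,1]$, and let
$\mathbf z(\p)=\sum_{i\in S}\E[\dem_{\theta_i}(\p,U)]-\bar{\mathbf c}$ be the
expected excess demand. Unless $U$ equals one of the finitely many costs
$\p\cdot\x$, the set of affordable bundles is constant near $\p$. Hence
$\mathbf z$ is continuous, by bounded convergence. Let $\p$ be a fixed point of
the map on $[0,2]^m$ given by
\[
p^j\longmapsto\min\bigl\{2,\max\{0,\;p^j+z^j(\p)\}\bigr\}.
\]
Then $z^j(\p)\ge0$ if $p^j>0$, and $z^j(\p)\le0$ if $p^j<2$. If $p^j=2$, nobody
can afford good $j$, so again $z^j(\p)\le0$. These are the market-clearing
conditions.

To make the budget discrete, round $U$ down to the nearest point of the finite
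set $\{1-\epsilon\}\cup\{\p\cdot\x:\x\in\{0,1\}^m\}$. The result lies in
$[1-\epsilon,1]$ and affords the same bundles as $U$. Use it as
$\mathcal B_\theta$ for every type.
\end{proof}

\section{A Concentration Inequality}

\begin{lemma}\label{lem:moment}
Let $\pi$ be uniformly random, let $1\le s<k\le n$, and put $q=s/k$. Let
$y:\Theta\to[0,1]$ depend on $\pi$ in any way. Given $\pi$, let
$\xi_{s+1},\dots,\xi_k$ be independent $\{0,1\}$-valued variables with means
$y(\theta_{s+1}),\dots,y(\theta_k)$. Set
\[
Y=\sum_{i\le s}y(\theta_i),\qquad Z=Y+\sum_{s<i\le k}\xi_i .
\]
Then for every $t\in(-1,1)$,
\[
\E\bigl[(1+t)^{qZ}(1-t)^{Y}\bigr]\le(k+1)\,2^\tau .
\]
\end{lemma}

\begin{proof}
Let $K_\theta$ and $S_\theta$ count the agents of type $\theta$ among the first
$k$ and the first $s$ arrivals, and put
$W_\theta=e^{qtK_\theta}(1-t)^{S_\theta}$. By concavity, $(1+t)^q\le1+qt$, so
\[
\E\bigl[(1+t)^{q\xi_i}\mid\pi\bigr]\le1+qt\,y(\theta_i)\le e^{qt\,y(\theta_i)}.
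\]
Also $(1+t)^{qY}\le e^{qtY}$. Multiplying these bounds and grouping agents by
type gives
\begin{equation}\label{eq:key}
\E\bigl[(1+t)^{qZ}(1-t)^Y\mid\pi\bigr]
\le\prod_{\theta\in\Theta}W_\theta^{\,y(\theta)}
\le\prod_{\theta\in\Theta}(1+W_\theta).
\end{equation}
The last product does not involve $y$, and it remains to bound its mean.

Condition on the unordered set of the first $k$ agents. This fixes every
$K_\theta$, and the sample is a uniformly random $s$-element subset of this set.
Suppose instead that each of the $k$ agents joined the sample independently with
probability $q$. Then the $W_\theta$ would be independent, with means
\[
e^{qtK_\theta}(1-qt)^{K_\theta}\le1,
\]
so $\prod_\theta(1+W_\theta)$ would have mean at most $2^\tau$. The true sample
is distributed as this independent sample conditioned on having size $s$. That
event has probability at least $1/(k+1)$, because $s=qk$ is the most likely of
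the $k+1$ values of a $\mathrm{Binomial}(k,q)$ variable. Conditioning on it
therefore multiplies the mean of a nonnegative variable by at most $k+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with Parts~\ref{ta} and~\ref{tb}. Every agent outside the sample
receives her demand at prices $\p$ and a budget in $[1-\eb,1]$. In particular,
her bundle costs at most $1$. Proposition~\ref{prop:one} now gives
Part~\ref{tb}.

For Part~\ref{ta}, suppose first that $G$ contains a sample agent, and let $i$
be its earliest member. The capacity left for $i$ does not depend on the reports
of $G$, and truthtelling gives her the best bundle that fits. So
Definition~\ref{def:gsp}\ref{g1} holds. If $G$ contains no sample agent, its
reports do not affect $\p$, and any bundle that a member obtains costs at most
$1$. Proposition~\ref{prop:one} then gives Definition~\ref{def:gsp}\ref{g2}.

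We turn to the DACEEI, under Assumption~\ref{ass:order}. Since $s<\en n$,
conditions \ref{d1} and \ref{d2} of Definition~\ref{def:daceei} hold by
construction. It remains to check \ref{d3} and~\ref{d4}.

\subsection{Step 1: Bounding the consumption of one good in one period}

Fix a good $j$ and an integer $k\in[\en n,n]$. Write
\[
A=\sum_{i\le k}x_i^j,\qquad C=\es c^j,\qquad q=\frac sk,\qquad
\delta=\frac{\ef}{8},\qquad \rho=(1+\delta)^{6\delta}(1-\delta^2).
\]
Then $kc^j/n=C/q$ and $q\le\es/\en=2\delta<1$. The sample consumes between $0$
and $C$ units of good $j$.

For a type $\theta$ that occurs in the sample, let $y(\theta)$ be the
probability that $\dem_\theta(\p,\mathcal B_\theta)$ contains $j$, and let
$\xi_i=x_i^j$ for the later agents of that type. For all other types, set
$y(\theta)$ and $\xi_i$ equal to $1$ when checking \ref{d3}, and equal to $0$
when checking \ref{d4}. In both cases Lemma~\ref{lem:moment} applies, however
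the arbitrary budgets are chosen. Moreover, $Y$ is the sample's expected demand
for good $j$ in the ECEEI. Thus $Y\le C$, with equality if $p^j>0$.

\emph{Excess demand.} Here $\xi_i\ge x_i^j$, so $Z\ge A-C$. If \ref{d3} fails,
then $qA>(1+8\delta)C$, and hence $qZ\ge(1+6\delta)C$. Since $Y\le C$,
\[
(1+\delta)^{qZ}(1-\delta)^Y
\ge\bigl[(1+\delta)^{1+6\delta}(1-\delta)\bigr]^C=\rho^C .
\]

\emph{Excess supply.} Here $\xi_i\le x_i^j$, so $Z\le A+C$. If \ref{d4} fails,
then $Y=C$ and $qA<(1-8\delta)C$, and hence $qZ\le(1-6\delta)C$. Since
$(1-\delta)^{-1}\ge1+\delta$,
\[
(1-\delta)^{qZ}(1+\delta)^Y
\ge\bigl[(1-\delta)^{1-6\delta}(1+\delta)\bigr]^C\ge\rho^C .
\]

By Markov's inequality and Lemma~\ref{lem:moment} with $t=\pm\delta$, each of
the two failures has probability at most $(k+1)2^\tau\rho^{-C}$. Using
$\log(1+u)\ge u/(1+u)$ for $u>-1$, and $\delta<1/2$, we have
\[
\log\rho\ge\frac{6\delta^2}{1+\delta}-\frac{\delta^2}{1-\delta^2}
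\ge4\delta^2-\frac43\delta^2=\frac{\ef^2}{24}.
\]

\subsection{Step 2: Summing over goods and periods}

There are two conditions, $m$ goods and at most $n-1$ values of $k$, each with
$k+1\le n+1$. Adding the bounds from Step~1 gives \eqref{eq:fail}.

Finally, let Assumption~\ref{ass:size} hold. There is nothing to prove if $n=1$,
so let $n\ge2$. If $s\ge2$, then Assumption~\ref{ass:size} implies
\eqref{eq:size}, because $70\sqrt2>96$. Hence \eqref{eq:fail} is at most
$2/n^2\le1/n$. If $s=1$, the assumption gives
$c^j/n=\es c^j\ge70\sqrt2\,(\log2)/16>1$ for every $j$. Then \ref{d3} always
holds. The single sample agent cannot exhaust any good, so all prices are zero
and \ref{d4} is vacuous. \qed

\end{document}
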